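\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}

\newcommand{\defeq}{\vcentcolon=}
\newcommand{\bs}{{\textbf{s}}}
\newcommand{\bz}{{\textbf{z}}}
\newcommand{\bF}{{\textbf{F}}}
\newcommand{\bE}{{\textbf{E}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\Emax}{E_{\max}}
\newcommand{\Fu}{F_{\rm u}}
\newcommand{\Tu}{T_{\rm u}}
\newcommand{\Tc}{T_{\rm c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{thm}[theorem]{\textbf{Theorem}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{definition}[theorem]{\textbf{Definition}}

\begin{document}
\title{Threshold Saturation of Spatially Coupled Sparse Superposition Codes from Two Riemann Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

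\begin{abstract}
Barbier, Dia and Macris showed that, on memoryless channels, the state evolution of spatially coupled sparse superposition codes reaches the error floor at all rates below the potential threshold. We give a simpler proof. The running maximum of a coupled fixed point provides Riemann sums for the two integrals that make up the uncoupled potential. The two sums differ by a shift of one index, whose cost is proportional to the largest coupling weight. No coupled potential, auxiliary recursion, Taylor expansion or continuum limit is needed. The argument rests on monotonicity alone, so that $i)$ the channel need not be smooth and the coupling need not be symmetric; $ii)$ the sufficient coupling window is explicit.
\end{abstract}

\section{Introduction}
Sparse superposition (SS) codes were proposed by Barron and Joseph for the additive white Gaussian noise (AWGN) channel \cite{BJ}. Their message-passing decoder stalls below capacity, and spatial coupling (SC) is one way to remove this obstruction \cite{BK}. Barbier, Dia and Macris explained the improvement by \emph{threshold saturation}: the coupled state evolution (SE) succeeds up to the potential threshold of the uncoupled ensemble. They treated the AWGN channel in \cite{BDMawgn}, and then general memoryless channels under generalized approximate message-passing (GAMP) decoding \cite{Rangan} in \cite{BDM,BDMlong}. The main theorem of \cite{BDM} is the subject of this paper.

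Its proof follows the method of Yedla, Jian, Nguyen and Pfister \cite{YJNP12,YJNP14}, which to our knowledge is the simplest one available, and which also underlies the later result \cite{CHV} on generalized linear models. One dominates the fixed point by a monotone profile, builds a potential for the coupled system, and computes the effect of a shift on this potential in two ways. One of them is a second order expansion, which calls for a bound on the Hessian and on the increments of the profile. This is where \cite{BDM} needs a Lipschitz condition on the GAMP output function. A second route goes through a spatial continuum \cite{DJM,KRUwave}. In particular Kudekar, Richardson and Urbanke \cite{KRUwave} handle arbitrary monotone updates with an even kernel, by constructing wave-like solutions. Recently Kasai \cite{Kasai} used an exact identity for monotone profiles on the real line, with an even kernel and differentiable updates, followed by a transfer to the lattice.

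Here all of the spatial analysis is replaced by one inequality between finite sums, Lemma~\ref{lem:main}. The only outside result we use is the I-MMSE relation \cite{GSV}, which serves to write the potential in integral form.

Several ideas are inherited. Passing to a monotone profile goes back to \cite{KRU11}, and our running maximum is a variant of the saturated profile of \cite{BDM}. Integrating the uncoupled potential along a profile is the spatial integration of \cite{KRUwave}, and it is closely related to the shift computation of \cite{YJNP12}. An inequality is used in place of the fixed point equation in \cite{Kasai}. That only the largest coupling weight matters is remarked in \cite{YJNP14}. Our contribution is to see that, along the running maximum, one-sided Riemann sums already give the theorem.

\section{Code ensembles}\label{sec:codes}
We keep the setting of \cite{BDM}. In \textbf{\emph{the underlying ensemble}}, a message consists of $L$ independent sections in $\mathbb{R}^B$ with law $p_0$. For SS codes $p_0$ is uniform on the standard basis, but we allow any prior with $\Ex\|\bs\|_2^2=1$. The message is multiplied by a matrix $\bF$ with $M$ rows and i.i.d.\ $\mathcal{N}(0,1/L)$ entries. The rate is $R=Lb/M$, where $b\defeq\log_2 B$ (for a scalar prior, take $b\defeq1$). Each codeword component goes through a memoryless channel $P_{\rm out}(y|x)$, which includes the map onto the physical input alphabet.

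In \textbf{\emph{the spatially coupled ensemble}}, $\bF$ is divided into $\Gamma\times\Gamma$ blocks, and the entries of block $(r,c)$ have variance $\Gamma A_{r,c}/L$. Here $A_{r,c}$, denoted $J_{r,c}/\Gamma$ in \cite{BDM}, equals $g_w((r-c)/w)$ times a factor that makes row $r$ of $A$ sum to one. The integer $w\ge1$ is the \emph{coupling window}. The \emph{design function} $g_w$ vanishes outside $[-1,1]$. On this interval it is at least $g_0>0$ and is $g_*$-Lipschitz, with $g_0,g_*$ independent of $w$. The decoder knows the first and last $4w$ blocks of the message, and $\Gamma>8w$.

For $w<r\le\Gamma-w$ the window of row $r$ is complete, so
\begin{align}\label{eq:a}
A_{r,c}=a_{r-c},\qquad a_k\defeq\frac{g_w(k/w)}{\sum_{|j|\le w}g_w(j/w)} .
\end{align}
The weights $a_k$, $k\in\mathbb{Z}$, sum to one. Two values of $g_w$ on $[-1,1]$ have ratio at most $\rho\defeq1+2g_*/g_0$, hence
\begin{align}\label{eq:amax}
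a_{\max}\defeq\max_k a_k\le\frac{\rho}{2w+1}.
\end{align}

\section{State evolution and potential formulation}\label{sec:SE}
\subsection{State evolution}
SE is built from two scalar functions, one for the channel and one for the prior.

\begin{definition}[Effective precision]\label{def:h}
For $E\in(0,1]$, draw $P\sim\mathcal{N}(0,1-E)$, then $X\sim\mathcal{N}(P,E)$, then $Y\sim P_{\rm out}(\cdot|X)$. Given $P=p$, the output $Y$ has density $f(y|p,E)\defeq\int dx\,P_{\rm out}(y|x)\mathcal{N}(x|p,E)$. Let $\mathcal{F}(p|E)\defeq\int dy\,(\partial_pf)^2/f$ be its Fisher information, and
\begin{align*}
h(E)\defeq\frac{\Ex[\mathcal{F}(P|E)]}{R},\qquad h(0)\defeq\lim_{E\downarrow0}h(E).
\end{align*}
\end{definition}

In the notation of \cite{BDM}, $h(E)=\Sigma(E)^{-2}$. The limit exists in $[0,\infty]$ by Lemma~\ref{lem:pot} below. It is infinite for the binary erasure channel \cite{BBD}, and we allow this.

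\begin{definition}[Section error]
For $\lambda\ge0$, let $m(\lambda)$ be the minimum mean square error (MMSE) of $\bs\sim p_0$ given $\sqrt{b\lambda}\,\bs+\bz$, with $\bz$ standard Gaussian. Set $m(\infty)\defeq0$.
\end{definition}

\begin{definition}[SE of the underlying system]
The SE operator is $\Tu(E)\defeq m(h(E))$. The \emph{MSE floor} is $E_0\defeq\Tu^{(\infty)}(0)$, and its \emph{basin of attraction} is $\mathcal{V}_0\defeq\{E\in[0,1]\,|\,\Tu^{(\infty)}(E)=E_0\}$.
\end{definition}

Here $\Tu^{(\infty)}$ is the limit of the iterates, which exists because $\Tu$ is non-decreasing (Lemma~\ref{lem:pot}).

\begin{definition}[SE of the coupled system]
Let $\mathcal{R}$ consist of the first $3w$ and the last $3w$ indices of $\{1,\dots,\Gamma\}$. For a \emph{profile} $\bE\in[0,1]^\Gamma$, set $[\Tc(\bE)]_r\defeq0$ if $r\in\mathcal{R}$, and otherwise
\begin{align*}
[\Tc(\bE)]_r\defeq\sum_{c}A_{r,c}\,m\Big(\sum_{j}A_{j,c}\,h(E_j)\Big),
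\end{align*}
where terms of weight zero are omitted. The iteration starts from the profile $\bE^{(0)}$ equal to $0$ on $\mathcal{R}$ and to $1$ elsewhere.
\end{definition}

For $r\notin\mathcal{R}$ this formula only involves rows $j$ with $|j-r|\le2w$, and \eqref{eq:a} applies to all of them. Thus a fixed point $\bE^*$ of $\Tc$, extended by zero to $\mathbb{Z}$, satisfies
\begin{align}\label{eq:fp}
E^*_r=\sum_{c}a_{r-c}\,m\Big(\sum_{j}a_{j-c}\,h(E^*_j)\Big)\quad\text{if }E_r^*>0.
\end{align}

We write $\preceq$ for the componentwise order, $\prec$ for its strict version ($\preceq$ but not equal), and $\bE_0$ for the constant profile $E_0$.

\begin{definition}[Threshold of the coupled ensemble]
$R_{\rm c}$ is the $\liminf$ of $\sup\{R\,|\,\Tc^{(\infty)}(\bE^{(0)})\preceq\bE_0\}$, as first $\Gamma\to\infty$ and then $w\to\infty$.
\end{definition}

\subsection{Potential formulation}
Let $I_{\rm out}(E)\defeq I(P;Y)$, with $P,Y$ as in Definition~\ref{def:h}, and $I_{\rm in}(\lambda)\defeq I(\bs;\sqrt{b\lambda}\,\bs+\bz)$, both in nats.

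\begin{definition}[Potential]
For $E\in(0,1]$,
\begin{align}\label{eq:F}
\Fu(E)\defeq\frac{1}{\ln2}\Big(-\frac{Eh(E)}{2}-\frac{I_{\rm out}(E)}{R}+\frac{I_{\rm in}(h(E))}{b}\Big),
\end{align}
and $\Fu(0)\defeq\liminf_{E\downarrow0}\Fu(E)$.
\end{definition}

This is the potential $U_{\rm u}-S_{\rm u}$ of \cite{BDM}, up to a constant independent of $E$. Indeed $U_{\rm u}$ contains $H(Y|P)=H(Y)-I_{\rm out}$ in place of $-I_{\rm out}$, and $S_{\rm u}=-(I_{\rm in}+B/2)/\ln B$.

\begin{definition}[Free energy gap and potential threshold]
The gap is $\Delta\Fu\defeq\inf_{E\notin\mathcal{V}_0}(\Fu(E)-\Fu(E_0))$, with $\inf\emptyset=\infty$. The potential threshold is $R_{\rm pot}\defeq\sup\{R\,|\,\Delta\Fu>0\}$.
\end{definition}

As in \cite{BDM}, this definition presupposes that $\Fu(E_0)$ is finite. For SS codes on a channel of finite capacity this is automatic, since all three terms of \eqref{eq:F} are then bounded.

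The next lemma collects what we need about the channel and the prior. Its content is known, at least for regular channels \cite{BDM,BKMMZ}, and we prove it for completeness. We use the I-MMSE relation \cite[Thm.~2]{GSV}: if a random vector $U$ has a finite second moment and $V_t=\sqrt{t}\,U+N$, with $N$ an independent standard Gaussian, then $\mmse(U|V_t)$ is continuous and non-increasing in $t\ge0$, and
\begin{align}\label{eq:immse}
I(U;V_\gamma)=\frac12\int_0^\gamma dt\,\mmse(U|V_t).
\end{align}

\begin{lemma}\label{lem:pot}
The functions $h:[0,1]\to[0,\infty]$ and $m:[0,\infty]\to[0,1]$ are continuous and non-increasing. For $E\in(0,1]$ we have $h(E)\le1/(RE)$ and
\begin{align}\label{eq:integral}
2\ln(2)\,\Fu(E)=-Eh(E)-\int_E^1h+\int_0^{h(E)}m .
\end{align}
\end{lemma}
\begin{IEEEproof}
The quoted result and the bound $m(\lambda)\le\min(1,B/(b\lambda))$ give the claims on $m$, as well as $I_{\rm in}(\lambda)=\frac b2\int_0^\lambda m$.

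For $E<E'$ we have $f(y|p,E')=\Ex_\xi f(y|p+\xi,E)$, with $\xi\sim\mathcal{N}(0,E'-E)$. The Cauchy--Schwarz inequality gives $\mathcal{F}(p|E')\le\Ex_\xi\mathcal{F}(p+\xi|E)$. Averaging over $p\sim\mathcal{N}(0,1-E')$ yields $h(E')\le h(E)$.

Now let $X\sim\mathcal{N}(0,1)$, $Y\sim P_{\rm out}(\cdot|X)$, $V_t=\sqrt t\,X+N$ and $\gamma=1/E-1$. Then $P=\Ex[X|V_\gamma]$ realizes the law in Definition~\ref{def:h}, and it carries the same information on $(X,Y)$ as $V_\gamma$. Differentiating the Gaussian density in $f$ shows that the score $\partial_p\ln f$ at $(Y,P)$ equals $(\Ex[X|Y,P]-P)/E$. By orthogonality,
\begin{align}\label{eq:score}
RE^2h(E)=\mmse(X|V_\gamma)-\mmse(X|Y,V_\gamma).
\end{align}
The first term on the right is $E$, so $h(E)\le1/(RE)$. The second is continuous in $\gamma$, by the quoted result given $Y=y$ and dominated convergence. Hence $h$ is continuous.

Finally, $Y-X-V_\gamma$ is a Markov chain, so $I_{\rm out}(E)=I(X;V_\gamma)-I(X;V_\gamma|Y)$. Apply \eqref{eq:immse} to the first term, and to the second given $Y=y$. With \eqref{eq:score} and the substitution $t=1/u-1$, this gives $I_{\rm out}(E)=\frac R2\int_E^1du\,h(u)$. Inserting both informations in \eqref{eq:F} proves \eqref{eq:integral}.
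\end{IEEEproof}

\section{Proof of threshold saturation}\label{sec:proof}
The following lemma says that the largest entry of a coupled fixed point almost minimizes the \emph{uncoupled} potential among all smaller positive values.

\begin{lemma}\label{lem:main}
Let $\bE^*$ be a fixed point of $\Tc$ with largest entry $\Emax$, and let $0<\theta\le\Emax$. Then
\begin{align*}
2\ln(2)\big(\Fu(\Emax)-\Fu(\theta)\big)\le a_{\max}\,h(\theta).
\end{align*}
\end{lemma}
\begin{IEEEproof}
For $r,c\in\mathbb{Z}$ define the \emph{running maximum} and its averaged precision,
\begin{align*}
x_r\defeq\max\big(\theta,\max_{j\le r}E_j^*\big),\qquad\lambda_c\defeq\sum_ra_{r-c}\,h(x_r).
\end{align*}
In finitely many steps, $x_r$ rises from $\theta$ to $\Emax$ and $\lambda_c$ falls from $h(\theta)$ to $h(\Emax)$. So all the sums below are finite. The increments $d_r\defeq h(x_{r-1})-h(x_r)\ge0$ satisfy
\begin{align*}
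\sum_rd_r\le h(\theta),\qquad\lambda_{c-1}-\lambda_c=\sum_ra_{r-c}\,d_r .
\end{align*}
If $d_r>0$ then $x_r>x_{r-1}$, which forces $x_r=E_r^*$. Since $E_j^*\le x_j$ for all $j$, \eqref{eq:fp} and monotonicity give
\begin{align}\label{eq:record}
x_r\le\sum_ca_{r-c}\,m(\lambda_c)\quad\text{whenever }d_r>0.
\end{align}

By \eqref{eq:integral}, the quantity to be bounded is $Q_1-Q_2$, where
\begin{align*}
Q_1&\defeq\theta h(\theta)-\Emax h(\Emax)+\int_\theta^{\Emax}h,\\
Q_2&\defeq\int_{h(\Emax)}^{h(\theta)}m .
\end{align*}
In $Q_1$, telescope the boundary terms and use $h\le h(x_{r-1})$ on $[x_{r-1},x_r]$. Step $r$ contributes at most
\begin{align*}
x_{r-1}h(x_{r-1})-x_rh(x_r)+(x_r-x_{r-1})h(x_{r-1})=x_rd_r .
\end{align*}
In $Q_2$, use $m\ge m(\lambda_{c-1})$ on $[\lambda_c,\lambda_{c-1}]$. With \eqref{eq:record}, the two Riemann sums read
\begin{align*}
Q_1&\le\sum_rx_rd_r\le\sum_{r,c}a_{r-c}\,d_r\,m(\lambda_c),\\
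Q_2&\ge\sum_c(\lambda_{c-1}-\lambda_c)\,m(\lambda_{c-1})=\sum_{r,c}a_{r-c}\,d_r\,m(\lambda_{c-1}).
\end{align*}
The differences $m(\lambda_c)-m(\lambda_{c-1})$ are non-negative and sum to at most $1$. Therefore
\begin{align}\label{eq:diff}
Q_1-Q_2\le\sum_{r,c}a_{r-c}\,d_r\big(m(\lambda_c)-m(\lambda_{c-1})\big)
\end{align}
is at most $a_{\max}h(\theta)$.
\end{IEEEproof}

When $\Delta\Fu>0$, fix a level $\theta\in(0,1]$ and a constant $K$ by
\begin{align}\label{eq:K}
\Fu(\theta)\le\Fu(E_0)+\frac{\Delta\Fu}{2},\qquad K\defeq\frac{\rho\,h(\theta)}{2\ln2}.
\end{align}
If $E_0>0$ we take $\theta=E_0$. If $E_0=0$, a suitable $\theta$ exists by the definition of $\Fu(0)$. In both cases $K$ is finite and does not depend on $w$ or $\Gamma$.

\begin{thm}\label{th:main}
Consider the coupled ensemble on any memoryless channel, with any prior as in Sec.~\ref{sec:codes}, at a rate for which $\Delta\Fu>0$. If $w>K/\Delta\Fu$ and $\Gamma>8w$, then every fixed point $\bE^*$ of the coupled SE satisfies $\bE^*\preceq\bE_0$. More precisely, $\bE^*\prec\bE_0$ if $E_0>0$, and $\bE^*=\mathbf{0}$ if $E_0=0$.
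\end{thm}
\begin{IEEEproof}
Suppose that $\Emax>E_0$. At an index where the maximum is attained, \eqref{eq:fp} gives $\Emax\le\Tu(\Emax)$. As $\Tu$ is non-decreasing, it maps $[\Emax,1]$ into itself, so this interval is disjoint from $\mathcal{V}_0$. Thus $\Delta\Fu$ is finite, and $\Fu\ge\Fu(E_0)+\Delta\Fu$ on $[\Emax,1]$. By \eqref{eq:K}, $\theta<\Emax$. Lemma~\ref{lem:main} and \eqref{eq:amax} now give
\begin{align*}
\frac{\Delta\Fu}{2}\le\Fu(\Emax)-\Fu(\theta)\le\frac{K}{2w+1},
\end{align*}
contrary to $w>K/\Delta\Fu$. Hence $\bE^*\preceq\bE_0$. If $E_0>0$, the inequality is strict on $\mathcal{R}$.
\end{IEEEproof}

This is the main theorem of \cite{BDM}. There the hypothesis $\Delta\Fu>0$, which the condition on $w$ presupposes, is written $R<R_{\rm pot}$, the threshold being treated as the rate where the gap changes sign. The conclusion is written there with $\prec$, which has to be read as $\preceq$ when $E_0=0$.

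\begin{corollary}
The coupled threshold satisfies $R_{\rm c}\ge R_{\rm pot}$.
\end{corollary}
\begin{IEEEproof}
The operator $\Tc$ is continuous and order preserving, and $\Tc(\bE^{(0)})\preceq\bE^{(0)}$. So the iterates decrease to a fixed point. Take any $R$ with $\Delta\Fu>0$. By Theorem~\ref{th:main} this fixed point is $\preceq\bE_0$ for all large $w$ and all $\Gamma>8w$. Hence $R_{\rm c}\ge R$.
\end{IEEEproof}

\section{Size of the window and\\connection with the shift argument}
The constant in \eqref{eq:K} involves one value of the Fisher information and none of its derivatives.

\emph{\textbf{Bounded Fisher information}}: If $h(0)<\infty$, the theorem holds with $K=\rho\,h(0)/(2\ln2)$, whatever the prior and the section size. For the AWGN channel $h(E)=[R(E+1/{\rm snr})]^{-1}$, so it suffices that
\begin{align*}
w>\frac{\rho\,{\rm snr}}{2\ln(2)\,R\,\Delta\Fu},
\end{align*}
with $\rho=1$ for uniform coupling.

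\emph{\textbf{Unbounded Fisher information}}: If $h(0)=\infty$, then $E_0=0$ and the theorem gives $\bE^*=\mathbf{0}$. No separate argument is required, because the running maximum starts at $\theta>0$ and never sees the singularity. Here $K\le\rho/(2\ln(2)R\theta)$, and $\theta$ depends on the gap. One may even have $\Fu(0)=-\infty$, though only on a channel of infinite capacity. The gap then says nothing about the window, but the same proof gives $\bE^*\preceq\bE_0$ for all large $w$ whenever $\Fu(\theta)<\inf_{E\notin\mathcal{V}_0}\Fu(E)$ for some $\theta>0$.

The double sum \eqref{eq:diff} plays the part of the second order remainder in \cite{YJNP12,BDM}. There, the increments of $h$ and $m$ are estimated one by one through derivatives. Here they have a fixed sign and telescope. Moreover, the fixed point equation is needed only at the indices where the running maximum grows, and it is inherited there from $\bE^*$. This is why we need neither a modified recursion nor any knowledge of the shape of $\bE^*$.

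\section{Open challenges}
Like the theorem of \cite{BDM}, Theorem~\ref{th:main} is a statement about SE. That SE tracks GAMP, and that $R_{\rm pot}$ tends to capacity as $B\to\infty$, are separate questions which we have not addressed. The window of order $1/\Delta\Fu$ is probably not optimal: for analytic updates, \cite{YJNP14} reports evidence that order $\ln(1/\Delta\Fu)$ may suffice. It would also be interesting to find an equally short argument when the state is a density, as for coupled low-density parity-check codes on general channels \cite{KYMP}.

\end{document}
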